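\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{deft}[thm]{Definition}
\newtheorem{rek}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\let\noi=\noindent
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\NN{\mathcal{N}}
\def\ga{\mathfrak{a}}
\def\gm{\mathfrak{m}}
\def\sper{\mathrm{Sper}\,}
\def\sep{\langle\alpha,\beta\rangle}

\title{THE PIERCE--BIRKHOFF CONJECTURE IN DIMENSION THREE\\ FOR WALLS OF MULTIPLICITY AT MOST THREE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lucas, Madden, Schaub and Spivakovsky proved the Pierce--Birkhoff conjecture for regular rings of dimension 2. We consider nonsingular real affine threefolds, and prove that a piecewise polynomial function is a supremum of infima of polynomials as soon as every local branch of its walls has multiplicity at most three. The degrees of the walls, their number and their mutual tangencies are unrestricted. The same conclusion holds on $\R^3$ for walls of arbitrary multiplicity which have degree at most two in one fixed variable.

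We also prove the Connectedness conjecture at every pair of points whose separating ideal is primary to a maximal ideal $\gm$ and not contained in $\gm^4$. The main tool is an inequality which comes from residue duality on the intersection of two walls. The full three-dimensional conjecture is not settled here.
\end{abstract}

\section*{Introduction}
\setcounter{section}{0}
\setcounter{subsection}{1}

Throughout, $X$ is an irreducible nonsingular affine variety of dimension 3 over $\R$, and $A$ is its coordinate ring. The basic example is $A=\R[x,y,z]$. We use the real spectrum $\sper A$ and the basic facts of semi-algebraic geometry as presented in \cite{BCR}.

\begin{deft}
A function $f:X(\R)\to\R$ is \textbf{piecewise polynomial} if it coincides with an element of $A$ on each member of a finite closed semi-algebraic covering. It is \textbf{sup-inf definable} if $f=\sup_i\inf_jf_{ij}$ for finitely many $f_{ij}\in A$. The \textbf{break locus} $\Sigma(f)$ is the set of points having no neighbourhood on which $f$ equals a single element of $A$.
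\end{deft}

We informally call the surfaces which make up $\Sigma(f)$ the walls of $f$. The following problem goes back to \cite{BP} and \cite{HI}, where it is posed for $\R^n$.

\begin{conj}\textnormal{\textbf{(Pierce--Birkhoff, dimension 3)}}\label{PB}
Every piecewise polynomial function on $X(\R)$ is sup-inf definable.
\end{conj}

For $\alpha,\beta\in\sper A$, the \textbf{separating ideal} $\sep$ is generated by the elements $g$ with $g(\alpha)\ge0\ge g(\beta)$. If proper, it is a valuation ideal for each of the valuations $\nu_\alpha,\nu_\beta$ attached to the two points. Write $f_\alpha\in A$ for a polynomial which represents $f$ on a piece containing $\alpha$.

\begin{thm}\textnormal{\textbf{(Madden \cite{Mad})}}\label{madden}
A piecewise polynomial function $f$ is sup-inf definable if and only if $f_\alpha-f_\beta\in\sep$ for all $\alpha,\beta\in\sper A$.
\end{thm}

In \cite{LMSS1} this condition was deduced from the following statement.

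\begin{conj}\textnormal{\textbf{(Connectedness at $\alpha,\beta$)}}\label{CC}
If $g_1,\dots,g_s\in A\setminus\sep$, then a single connected component of $\{g_1\cdots g_s\ne0\}\subset\sper A$ contains both $\alpha$ and $\beta$.
\end{conj}

In dimension 2, the Pierce--Birkhoff conjecture was proved by Mah\'e for the plane \cite{Mah1}, by Wagner for nonsingular surfaces \cite{W}, and by Lucas, Madden, Schaub and Spivakovsky for all regular rings \cite{LMSS2}. It holds in every dimension when the walls are hyperplanes \cite{LL}. It is false in general: Lai, Lim and Ren \cite{LLR} give a counterexample in dimension 30 and report others in dimensions down to 5.

In dimension 3, Mah\'e \cite{Mah2} obtained a sup-inf expression outside arbitrarily small neighbourhoods of finitely many points. The earlier result closest to ours is the following; see also \cite{LSS2} for a single wall in good position with respect to $\alpha$ and $\beta$.

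\begin{thm}\textnormal{\textbf{(Lucas, Schaub, Spivakovsky \cite{LSS1})}}\label{lss}
Conjecture \ref{CC} holds at $\alpha,\beta$, and $f_\alpha-f_\beta\in\sep$ for every piecewise polynomial $f$, in each of the following cases:

(1) $\sep$ has height at most 2;

(2) $\sep$ has height 3, and either it contains a regular parameter or the pair $(\alpha,\beta)$ has complexity at most 1.
\end{thm}

Complexity counts the generations of approximate roots needed to describe the valuation ideals containing $\sep$. We use only part (1). Our main results are the following.

\begin{thm}\label{mainA}
Let $f$ be piecewise polynomial on $X(\R)$. Assume that, near each point, $\Sigma(f)$ is contained in a finite union of zero sets of Nash germs of order at most 3. Then $f$ is sup-inf definable.
\end{thm}

\begin{thm}\label{mainB}
Let $f$ be piecewise polynomial on $\R^3$. Assume that $\Sigma(f)$ is contained in a finite union of zero sets of non-zero polynomials of degree at most 2 in $z$. Then $f$ is sup-inf definable. In particular, this holds if the pieces of $f$ have degree at most 2 in $z$, whatever their degrees in $x$ and $y$.
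\end{thm}

The hypothesis of Theorem \ref{mainA} concerns each branch separately. Any number of branches may pass through a point, with contacts of any order. Behind this theorem lies a local statement, in which the complexity is not bounded.

\begin{thm}\label{mainC}
Assume that $\gm=\sqrt{\sep}$ is a maximal ideal, and let $g\in A$ lie neither in $\sep$ nor in $\gm^4$. If $g_1,\dots,g_s\in A$ satisfy $\nu_\alpha(g_i)\le\nu_\alpha(g)$, then $\alpha$ and $\beta$ lie in the same connected component of $\{g_1\cdots g_s\ne0\}$.
\end{thm}

\begin{cor}\label{mainD}
Assume that $\gm=\sqrt{\sep}$ is maximal, and let $f$ be any piecewise polynomial function.

(1) If $\sep\not\subset\gm^4$, then Conjecture \ref{CC} holds at $\alpha,\beta$, and $f_\alpha-f_\beta\in\sep$.

(2) In all cases, $f_\alpha-f_\beta\in\sep\cup\gm^4$.
\end{cor}

Part (1) raises the allowed order of the separating ideal from 1, in Theorem \ref{lss}~(2), to 3. We neither prove nor disprove Conjecture \ref{PB} itself. Our results show that a counterexample must have a wall with an irreducible Nash branch of multiplicity at least 4. Remark \ref{barrier} indicates where the argument stops.
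\medskip

Here is the plan of the paper. We replace $\alpha$ and $\beta$ by half-branches parametrized by $x$, that is, by points of the $(y,z)$-plane over the field of Puiseux series. In Part 1 we attach to a space $W$ of polynomials in $z$ a \emph{cell}, the set on which the elements of $W$ outside the separating ideal keep their signs. The goal is to show that the cell meets every vertical line between $\alpha$ and $\beta$. The obstacle is a pair of curves crossing each other twice. Part 2 shows that two such crossing points are separated by a function of controlled size. In Part 3 we use this, by induction on the degree in $z$, to connect the cells, and we deduce the theorems.

Several ingredients are borrowed. Slicing in one variable and using Thom's lemma is Mah\'e's method. A reduction to half-branches is made in \cite{LSS2}, and the passage from connectedness to Madden's condition follows \cite{LMSS1}. The lemmas of \S\ref{plane} are elementary substitutes for the theory of complete ideals used in \cite{AJM} and \cite{LMSS2}. Duality by means of a Bezoutian is classical \cite{SS}, and the dimension count in \S\ref{dual} is a valuative analogue of the Cayley--Bacharach theorem \cite{EGH}.

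\section*{Part 1. Cells in the plane over the Puiseux field.}
\setcounter{section}{1}
\setcounter{subsection}{0}

\subsection{Notation and standing assumptions.}\label{notation}

Let $K$ be the real closed field of germs at $0^+$ of semi-algebraic functions of $x$. Its elements are the algebraic Puiseux series. Let $\bar K=K[\sqrt{-1}]$. For $a,b\in\bar K$, write $a\lesssim b$ if $|a|\le c|b|$ for some real $c$, and $a\ll b$ if $|a|<c|b|$ for every real $c>0$. Write $a\asymp b$ if $a\lesssim b\lesssim a$.

Let $O\subset R\subset\NN$ be the rings of Nash germs at the origin in the variables $x$, $(x,y)$ and $(x,y,z)$, respectively. Weierstrass preparation and division hold in these rings. Let $F\subset K$ be the field of fractions of $O$, and put
$$
V_k=\{h\in R[z]\ |\ \deg_zh\le k\}.
$$

A \textbf{point} is a pair $(y,z)\in K^2$ with $y\ll1$. Elements of $R[z]$ can be evaluated at points, and also at pairs in $\bar K^2$ with $y\ll1$. If moreover $z\ll1$, the point is a half-branch at the origin of $\R^3$, and all of $\NN$ can be evaluated at it.

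For a point $p$ we have $F(p)=F(t)$ with $t=x^{1/m}$, and we write $m=\deg p$. The $m$ \textbf{conjugates} of $p$ are obtained by the substitutions $t\mapsto\omega t$, $\omega^m=1$. These commute with evaluation and preserve orders of magnitude. A conjugate of $p$ other than $p$ lies in $K^2$ only if $m$ is even and $\omega=-1$. We use the same terms for elements of $K$. A real parameter is \textbf{generic} if it avoids a suitable nowhere dense semi-algebraic set.
\medskip

Until \S\ref{conclusion} we fix two points $\alpha,\beta$ at which $z\ll1$, and a proper ideal $\ga\subset\NN$ of finite codimension, such that
\begin{equation}\label{H}
f(\alpha)f(\beta)>0\quad\text{and}\quad n(\alpha)\ll f(\alpha)\qquad\text{for all }f\in\NN\setminus\ga,\ n\in\ga.
\end{equation}
We assume $y(\alpha)\le y(\beta)$ and put $I=[y(\alpha),y(\beta)]\subset K$.

\subsection{Cells.}

A real subspace $W\subset R[z]$ is \textbf{admissible} if it is the sum of a finitely generated $R$-module $B\supset R$ and a finite-dimensional real space. Let $S$ be a real subspace with $B\cap\ga\subset S\subset W$. By \emph{generators} of $S$ we mean generators of the $R$-module $B\cap\ga$ together with finitely many elements spanning $S$ modulo $B\cap\ga$. Let $|S|$ be the maximum of their absolute values. At every point, each element of $S$ is $\lesssim|S|$, so $|S|$ is well defined up to $\asymp$. It never vanishes, since $S$ contains a power of $x$. Put
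$$
\mu=|R\cap\ga|;
$$
this is a function of $y$ alone.

\begin{deft}
The \textbf{cell} of an admissible space $W$ is
$$
\Omega(W)=\{\xi\in I\times K\ |\ f(\xi)f(\alpha)>0\text{ for all }f\in W\setminus\ga\}.
$$
We write $\Omega_k=\Omega(V_k)$. Its \textbf{fibres} are its intersections with the vertical lines over the elements of $I$.
\end{deft}

Every cell contains $\alpha$ and $\beta$. Choose $u_0,\dots,u_{\ell-1}\in W$, positive at $\alpha$, which induce a basis of $W/(W\cap\ga)$ and satisfy $u_0\gg u_1\gg\cdots$ at $\alpha$. Put $S_i=\R u_i+\dots+\R u_{\ell-1}+(W\cap\ga)$. Then $\xi\in I\times K$ lies in $\Omega(W)$ if and only if, for all $i<\ell$,
\begin{equation}\tag{$*_i$}
u_i(\xi)>0\quad\text{and}\quad|S_{i+1}|(\xi)\ll u_i(\xi).
\end{equation}
Consequently, if $f\in W\setminus\ga$ and $f'\in W$, a relation $f'\ll f$ or $f'\lesssim f$ which holds at $\alpha$ holds on all of $\Omega(W)$. The function $\theta=\max_i|S_{i+1}|/u_i$ is continuous and semi-algebraic on the open set where all the $u_i$ are positive, and $\Omega(W)=\{\theta\ll1\}$. In particular, cells are open in $I\times K$.

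\begin{lem}\label{compact}
(1) If the fibre of $\Omega(W)$ over $y_1\in I$ is empty, there is a finite set $H\subset W\setminus\ga$ of elements, positive at $\alpha$, which are not simultaneously positive at any point over $y_1$.

(2) Let $U$ be $\Omega(W)$ or $\Omega(W)\cap\{f>0\}$, where $f\in R[z]$ is positive at $\alpha$ and $\beta$. Assume that $y(\alpha)<y(\beta)$ and that all the fibres of $U$ are non-empty and convex. Then $U$ contains the graph of a continuous semi-algebraic function on $I$ which passes through $\alpha$ and $\beta$.
\end{lem}

\noi Proof: (1) For real $\epsilon>0$, the set $\{\theta<\epsilon\}$ is defined by the positivity of the finitely many elements $\epsilon u_i\pm\phi$, where $\phi$ runs over the generators of $S_{i+1}$. Suppose that all these sets meet the line over $y_1$. The infimum $\theta_0\in K$ of $\theta$ on this line is then $\ll1$. A point of the line with $\theta<\theta_0+x$ lies in $\Omega(W)$, a contradiction.

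(2) In the second case, restrict $\theta$ to $\{f>0\}$. The infimum of $\theta$ over $y$ is a semi-algebraic function of $y\in I$ whose values are all $\ll1$. Hence its supremum is $\ll1$. For a suitable $\epsilon\ll1$ in $K$, the set $\{\theta<\epsilon\}\subset U$ therefore contains $\alpha,\beta$ and meets every fibre. Its fibrewise convex hull $U'\subset U$ is open and semi-algebraic.

Choose a semi-algebraic section of $U'$ through $\alpha$ and $\beta$. It has finitely many discontinuities. Near each of them, the constant function with the same value is also a section. Convex combinations with piecewise linear cut-off functions patch these into a continuous section. $\Box$

\begin{lem}\label{redundant}
Let $k\ge1$ and $h\in V_k\setminus\ga$, with $h(\alpha)>0$. Assume that $\ga$ contains either the derivative $h_z$ or the coefficient $h_k$ of $z^k$. Then $h>0$ at every point of $\Omega_{k-1}$ at which $z\lesssim1$.
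\end{lem}

\noi Proof: Write $h=h'+zh_z/k$ in the first case and $h=h'+h_kz^k$ in the second. Then $h'\in V_{k-1}\setminus\ga$ is positive on $\Omega_{k-1}$. The element $h_z$, respectively $h_k$, lies in $V_{k-1}\cap\ga$, so it is $\ll h'$ there. $\Box$
\medskip

Note that $z\ll1$ on $\Omega_1$. The last condition of the lemma thus matters only for $k=1$.

\subsection{Functions of $x$ and $y$.}\label{plane}

\begin{lem}\label{thom}
No element of $R\setminus\ga$ has a root in $I$. In other words, $\Omega_0=I\times K$.
\end{lem}

\noi Proof: By Weierstrass preparation it suffices to treat $f\in O[y]\setminus\ga$. We use induction on the degree $m$, the case $m=0$ being clear. If $f_y\notin\ga$, then $f$ is monotone on $I$, and it has the same sign at both ends. If $f_y\in\ga$, put $f'=f-yf_y/m$. For each real $c$, the polynomial $f'+cf_y$ lies outside $\ga$ and has degree less than $m$, so it has the sign of $f(\alpha)$ throughout $I$. Hence $f_y\ll f'$ on $I$, and $f$ has no root there. $\Box$

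\begin{lem}\label{half}
Let $y_*\in I$. If $g\in R$ has at least two roots in $[y_*,y(\beta)]$, counted with multiplicity, then $g(y_*)\lesssim\mu(y_*)^2$.
\end{lem}

\noi Proof: We may assume $g\ne0$. By Lemma \ref{thom}, each irreducible factor of $g$ having a root in $I$ lies in $\ga$. If there are two such factors, equal or not, we are done. So we may assume that $g$ is an irreducible Weierstrass polynomial of degree $m$ with two roots $\rho<\rho'$ in $[y_*,y(\beta)]$. Then $m$ is even and $\rho'(t)=\rho(-t)$, where $t=x^{1/m}$.

We claim that there exists $y_1\in I\cap F(t^2)$ such that
\begin{equation}\label{far}
\rho-y_1\lesssim y_*-y_1(\omega t)\qquad\text{whenever }\omega^m=1.
\end{equation}
Let $y_0=(\rho+\rho')/2\in F(t^2)$ and $d=y_0-\rho$. If $y_0$ satisfies (\ref{far}), take $y_1=y_0$. Otherwise $y_*-y_0(\omega t)\ll d\le y_0-y_*$ for some $\omega$. Then $y_0-y_*\asymp y_0(t)-y_0(\omega t)\asymp t^{2j}$ for some integer $j$. Take $y_1=y_0-ct^{2j}$ with $c>0$ real, small and generic. This element lies in $I$, and $\rho-y_1\lesssim t^{2j}\lesssim y_*-y_1(\omega t)$ for all $\omega$. The claim is proved.

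By (\ref{far}), $y_*-\rho(\omega t)\lesssim y_*-y_1(\omega t)$ for all $\omega$. Let $Q\in O[y]$ be the minimal polynomial of $y_1$. Multiplying over all $\omega$, we get $g(y_*)\lesssim Q(y_*)^{m/\deg Q}$. The exponent is at least 2, and $Q\in\ga$ by Lemma \ref{thom}. $\Box$

\section*{Part 2. Duality on the intersection of two walls.}
\setcounter{section}{2}
\setcounter{subsection}{0}

\subsection{The duality inequality.}\label{dual}

\begin{deft}
Let $B$ be an admissible $R$-module and $N$ a submodule containing $B\cap\ga$. Two points $p,q$ \textbf{agree on $B$ modulo $N$} if each $f\in B\setminus N$ has the same sign at $p$ and $q$ and satisfies $|N|\ll f$ at both points.
\end{deft}

In this situation, let $f\in B\setminus N$ and $f'\in B$. Then $f'\ll f$ holds at $p$ if and only if it holds at $q$, as one sees from the signs of $f+cf'$, $c\in\R$. Two points which satisfy $(*_j)$ for all $j<i$ agree on $B$ modulo $S_i$.

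\begin{prop}\label{duality}
Let $p,q$ be points with $\delta=y(q)-y(p)\ne0$, and let $Z\subset\bar K^2$ be the set of all their conjugates. Assume that $p,q$ agree on $B$ modulo $N$ and on $B'$ modulo $N'$. Assume that finitely many $b_j\in B$, $b'_j\in B'$ satisfy
\begin{equation}\label{kernel}
\sum_jb_j(\xi)b'_j(\eta)=0\qquad\text{for all distinct }\xi,\eta\in Z,
\end{equation}
and put $J=\sum_jb_jb'_j$. Then $J\delta\lesssim|N|\,|N'|$ holds at $p$ or at $q$.
\end{prop}

\noi Proof: Suppose, to the contrary, that
\begin{equation}\label{contrary}
|N|\,|N'|\ll J\delta\qquad\text{at }p\text{ and at }q.
\end{equation}
Put $r=\#Z/2$. Let $L=F(p)$ if $p$ and $q$ are conjugate, and $L=F(p)\times F(q)$ otherwise. We view the elements of $L$ as functions on $Z$. Then $\dim_FL=2r$, and the trace is summation over $Z$. The images $\bar B,\bar B'$ of $B,B'$ in $L$ are finite $O$-modules. By a \emph{fractional ideal} we mean an invertible fractional ideal of the integral closure of $O$ in $L$. Such an ideal $\Lambda$ is defined by bounds on the orders of magnitude at $p$ and at $q$. For an $O$-module $M\subset L$, put
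$$
d(M,\Lambda)=\dim_\R\frac{M\cap x^{-1}\Lambda}{M\cap\Lambda}.
$$

\noi\textbf{Step 1: if $\Lambda$ contains the image of $N$, then $d(\bar B,\Lambda)\le r$.}
Let $M_0\subset M_1$ be the preimages in $B$ of $\Lambda\subset x^{-1}\Lambda$. Since $N\subset M_0$ and the two points agree, each element of $B\setminus M_0$ is $\gg$ each element of $M_0$, at both points. Choose a basis $e_1,\dots,e_d$ of $M_1$ modulo $M_0$ whose elements are positive at $p$ and have increasing orders in $x$ there. Since $xe_1\in M_0$, we have
$$
e_1\gg e_2\gg\dots\gg e_d\gg xe_1\qquad\text{at }p\text{ and at }q.
$$
Thus at each of the two points the orders of the $e_i$ are distinct modulo $\Z$.

If $p,q$ are not conjugate, this gives $d\le\min(\deg p,\deg q)\le r$. If they are conjugate, then $q$ is obtained from $p$ by $t\mapsto-t$, where $t=x^{1/2r}$. An element with the same sign at $p$ and $q$ then has even order in $t$, and again $d\le r$.

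The argument also shows what happens when $d=r$. At both points, all the elements of $B\setminus N$ have orders in $\frac1r\Z$, and the orders of $e_1,\dots,e_r$ are consecutive elements of $\frac1r\Z$. If $p,q$ are not conjugate, then moreover $\deg p=\deg q=r$. All this applies equally to $B'$ and $N'$.
\smallskip

\noi\textbf{Step 2: duality.}
For $\lambda\in L$, equation (\ref{kernel}) gives $J\lambda=\sum_j\mathrm{Tr}(\lambda b_j)\,b'_j$ in $L$. By (\ref{contrary}), $J$ is invertible in $L$. Hence $\bar B$ is a lattice, and its trace dual $\bar B^*=\{\lambda\ |\ \mathrm{Tr}(\lambda\bar B)\subset O\}$ satisfies $J\bar B^*\subset\bar B'$.

Let $\Lambda=\{\lambda\ |\ \lambda\lesssim|N|\text{ at }p\text{ and }q\}$. The inverse different of $F(x^{1/m})$ is generated by $x^{1/m-1}$. Therefore
$$
\Lambda':=Jx\Lambda^*=\{\lambda\ |\ \lambda\ll J/|N|\text{ at }p\text{ and }q\}.
$$
The dual of the lattice $(\bar B\cap x^{-1}\Lambda)+\Lambda$ is $(\bar B^*\cap\Lambda^*)+x\Lambda^*$. Comparing indices, we obtain
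$$
2r=d(\bar B,\Lambda)+d(\bar B^*,x\Lambda^*)\le d(\bar B,\Lambda)+d(\bar B',\Lambda').
$$
Since $\delta\lesssim1$, the ideal $\Lambda'$ contains the image of $N'$ by (\ref{contrary}). Step 1 now forces $d(\bar B',\Lambda')=r$. Let $e_1,\dots,e_r\in B'$ be the corresponding elements. At each of the two points, the products $x^ke_i$, $k\ge0$, realize all the orders in $\frac1r\Z$ from that of $e_1$ onwards.

The ratio $|N'|/e_r$ has the same order of magnitude at $p$ and at $q$. This is clear if the points are conjugate. If they are not, then $|N'|\asymp x^ke_i$ at $p$ for some $k$ and $i$. This element must lie in $N'$, which gives one inequality, and the other follows by symmetry. Let $\epsilon$ be the value of the ratio at $p$. The image of $e_r$ is not in $\Lambda'$, so $e_r\gtrsim J/|N|$ at one of the two points. By (\ref{contrary}),
\begin{equation}\label{small}
\epsilon\ll\delta.
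\end{equation}

\noi\textbf{Step 3: multiplication by $y$.}
Subtracting real multiples of the $x^ke_j$ one after another, so as to raise the order at $p$, we can write
$$
ye_i=\sum_jY_{ij}e_j+n_i,\qquad Y_{ij}\in\R[x],\quad n_i\in N'.
$$
In terms of column vectors, $ye=Ye+n$. Let $\omega$ be a primitive $r$-th root of unity. For $0\le j<r$, let $p_j$ be a conjugate of $p$ obtained by a substitution which multiplies $x^{1/r}$ by $\omega^j$, with $p_0=p$. Consider the square matrices $E=(e_i(p_j))$ and $G=(n_i(p_j))$. They satisfy
\begin{equation}\label{matrix}
E\,\mathrm{diag}(y(p_j))=YE+G.
\end{equation}
The matrix $(e_i(p_j)/e_i(p))$ is infinitely close to $(\omega^{jk_i})$, where $k_1,\dots,k_r$ are consecutive integers. Hence $E$ is invertible, and the entries of the $i$-th column of $E^{-1}$ are $\lesssim1/e_i(p)$. Moreover, if $\lambda=(\lambda_i)$ is the row of $E^{-1}$ corresponding to $p_0$, then $\lambda_ie_i(p)$ is infinitely close to $1/r$.

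From (\ref{matrix}) we get $y(p)\lambda=\lambda Y+\lambda GE^{-1}$. Apply this to the column $e(q)$, using $Ye(q)=y(q)e(q)-n(q)$. The result is
$$
\delta\,\lambda e(q)=\lambda n(q)-\lambda GE^{-1}e(q).
$$
The ratios $e_i(q)/e_i(p)$ are all positive and have a common order of magnitude $\kappa$. There is thus no cancellation on the left, and $\lambda e(q)\asymp\kappa$. On the right, $\lambda n(q)\lesssim\epsilon\kappa$, the entries of $\lambda G$ are $\lesssim\epsilon$, and those of $E^{-1}e(q)$ are $\lesssim\kappa$. Hence $\delta\lesssim\epsilon$, contradicting (\ref{small}). $\Box$

\subsection{Bezoutians and generic walls.}

For $h,f\in R[z]$, put $J(h,f)=h_zf_y-h_yf_z$. On the curve $\{h=0,\ h_z\ne0\}$ this equals $h_z\,df/dy$.

\begin{lem}\label{bezout}
Let $p,q$ be common zeros of $h,f\in R[z]$. In each of the following cases there exist $b_j\in B$, $b'_j\in B'$ satisfying (\ref{kernel}), with $\sum_jb_jb'_j=J(h,f)$ on $Z$:

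(1) $h,f\in V_k$ and $B=B'=V_{k-1}$;

(2) $h\in V_2$, $f\in V_1$, $B=V_1$ and $B'=R+Rh_z$.
\end{lem}

\noi Proof: Write $\xi=(y,z)$, $\eta=(y',z')$ and $Da=(a(y)-a(y'))/(y-y')$. Put
$$
M(y;z,z')=\frac{h(y,z)f(y,z')-h(y,z')f(y,z)}{z-z'}.
$$
Let $\xi,\eta\in Z$. If $y\ne y'$, both $M(y;z,z')$ and $M(y';z,z')$ vanish, so $DM=0$. If $y=y'$ and $z\ne z'$, then $DM=M_y=0$, since every term of the derivative of the numerator has a vanishing factor. If $\xi=\eta$, then $DM=(h_zf-hf_z)_y=J(h,f)$.

The coefficients of $DM$, as a polynomial in $z,z'$, are Nash germs in $x,y,y'$. Let $P$ be a Weierstrass polynomial vanishing on the $y$-coordinates of $Z$. Dividing by $P(y)$ and $P(y')$, we may replace any such germ by an element of $O[y,y']$ with the same values on $Z\times Z$. In case (1), $DM$ has degree less than $k$ in each of $z,z'$, and we are done.

In case (2), let $h=h_2z^2+h_1z+h_0$ and $f=a+bz$. Then $M=h_2z'f(y,z)+l$, where $l=h_2az+h_1a-h_0b$. Therefore
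$$
DM=z'f(y,z)\,Dh_2+h_2(y')z'\,Df+Dl.
$$
The first term vanishes on $Z\times Z$, and $h_2z=(h_z-h_1)/2\in B'$. $\Box$

\begin{lem}\label{generic}
Let $h,f_0,\phi_1,\dots,\phi_s\in R[z]$, where the $\phi_j$ have no common zero over $I$, and let $y_1\in I$. For generic $c\in\R^s$, the element $f=f_0+\sum c_j\phi_j$ has the following property. At every point $p$ over $I$ with $h(p)=f(p)=0$ and $h_z(p)\ne0$, we have $y(p)\ne y_1$ and
$$
J(h,f)\cdot(y-y_1)\gtrsim h_z\max_j|\phi_j|.
$$
\end{lem}

\noi Proof: Outside finitely many proper affine subspaces of $\R^s$, the points $p$ in question are finite in number and none lies over $y_1$. They are given piecewise by semi-algebraic functions of $(c,x)$. Let $w(c,x)=y(p)-y_1$ for one of them. By Puiseux's theorem with parameters \cite{Paw}, near a generic $c$ we have $w=x^\gamma v(c,x^{1/n})$, with $\gamma$ rational and $v$ an analytic unit. Hence $\partial w/\partial c_j\lesssim w$. Differentiating $f(p)=0$ along $\{h=0\}$ with respect to $c_j$ gives
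$$
\phi_j(p)=-\frac{df}{dy}(p)\,\frac{\partial w}{\partial c_j}\lesssim\frac{df}{dy}(p)\,w.
$$
It remains to multiply by $h_z(p)$. $\Box$
\medskip

A \textbf{sheet} of $h$ is the graph of a Nash function on a closed subinterval of $I$, along which $h=0$ and $h_z\ne0$.

\begin{lem}\label{exit}
Let $B$ be an admissible $R$-module, and let $\Gamma$ be a sheet of $h$ which has its ends in $\Omega(B)$ but is not contained in $\Omega(B)$. Let $i$ be the least index such that $(*_i)$ fails somewhere on $\Gamma$, and put $S=S_i$. Then there exists $f\in S\setminus\ga$ with two zeros $p\ne q$ on $\Gamma$ such that

(1) $p$ and $q$ agree on $B$ modulo $S$;

(2) $J(h,f)\cdot(y(q)-y(p))\gtrsim h_z|S|$ at $p$ and at $q$;

(3) $f\asymp|S|$ at each of finitely many elements of $I\times\bar K$, given in advance.
\end{lem}

\noi Proof: Let $(*_i)$ fail at $\xi\in\Gamma$, and let $n_1,\dots,n_s$ be generators of $S_{i+1}$. At $\xi$, the vector $(u_i,n_1,\dots,n_s)/|S|$ is infinitely close to a non-zero real vector which is not a positive multiple of $(1,0,\dots,0)$. So there is a non-empty open set of real combinations $f=c_0u_i+\sum c_jn_j$ with $c_0>0$ and $f(\xi)<0$. Each of them is positive at both ends of $\Gamma$, and thus has zeros $p,q$ on opposite sides of $\xi$.

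Property (1) follows from the minimality of $i$. For generic coefficients (3) holds, and (2) follows from Lemma \ref{generic} with $y_1=y(\xi)$. $\Box$

\section*{Part 3. A proof of the main theorems.}
\setcounter{section}{3}
\setcounter{subsection}{0}

In \S\ref{sheets} we study how one wall of degree $k$ meets the cell $\Omega_{k-1}$. In \S\ref{cells} we combine this with Proposition \ref{duality} to connect the next cell. In \S\ref{conclusion} we return to the ring $A$.

\subsection{Walls of degree at most three.}\label{sheets}

Let $h\in V_3$ have a non-zero real number as its coefficient of $z^3$. After multiplying $h$ by a positive real number and replacing $z$ by $\pm z+r$ with $r\in R$, we have
\begin{equation}\label{cubic}
h=z^3+az+b,\qquad\Delta:=4a^3+27b^2=27(b-b_+)(b-b_-),
\end{equation}
where $a,b\in R$ and $b_\pm(y)\in\bar K$ are the square roots of $-4a^3/27$. This change of variable preserves each $V_k$. We say that $h$ is a \textbf{good cubic} if $b-b_+\gtrsim\mu$ and $b-b_-\gtrsim\mu$ at $y(\alpha)$. Adding to $h$ a generic real combination of generators of $R\cap\ga$ changes only $b$, and makes $h$ good.

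\begin{prop}\label{arc}
Let $k\in\{1,2,3\}$ and $h\in V_k\setminus\ga$, with $h(\alpha)>0$ and $h_z\notin\ga$. If $k=3$, assume that $h$ is a good cubic. Let $\sigma$ be a continuous semi-algebraic function on $[y_2,y_3]\subset I$ whose graph lies in $\Omega_{k-1}$. Assume that $h$ vanishes at the ends of this graph and is negative in between. Then the two ends are joined by a sheet $\Gamma$ of $h$ contained in $\Omega_{k-1}$.
\end{prop}

\noi Proof: Put $\zeta=h_z$. This element has constant sign on $\Omega_{k-1}$. If $k=1$, then $\zeta\in R$ has no root in $I$, and the assertion follows from Lemma \ref{thom}.
\medskip

\noi\textbf{The case $k=2$.} By Lemma \ref{redundant}, the coefficient of $z^2$ in $h$ is not in $\ga$, so it has no root in $I$. The discriminant $\Delta\in R$ of $h$ equals $\zeta^2$ on $\{h=0\}$. It is therefore positive and $\gg\mu^2$ at $y_2$ and $y_3$. If it vanished in between, it would have two roots counted with multiplicity, against Lemma \ref{half}. So one of the equations $\zeta=\pm\sqrt\Delta$ defines a sheet $\Gamma$ joining the two ends.

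Let $B'=R+R\zeta$. We first show that $\Gamma\subset\Omega(B')$. If not, Lemma \ref{exit} provides $f=f_0+f_1\zeta\notin\ga$, with $f_0,f_1\in R$, which has two zeros on $\Gamma$. Then $f_0^2-f_1^2\Delta$ has two roots in $[y_2,y_3]$. Its value at $y_2$ is the product of the values of $f$ at the two zeros of $h$ over $y_2$. At the end of $\Gamma$ we have $f\gg\mu$. At the other zero we may assume $f\asymp|S|\gtrsim\mu$, by Lemma \ref{exit}~(3). This contradicts Lemma \ref{half}.

Now suppose that $\Gamma\not\subset\Omega_1$, and apply Lemma \ref{exit} with $B=V_1$. The resulting points $p,q$ agree on $V_1$ modulo $S$, and on $B'$ modulo $N'=B'\cap\ga$. At both of them,
$$
J(h,f)\cdot(y(q)-y(p))\gtrsim\zeta\,|S|\gg|N'|\,|S|.
$$
This contradicts Proposition \ref{duality}, in view of Lemma \ref{bezout}~(2).
\medskip

\noi\textbf{The case $k=3$.} We use the form (\ref{cubic}), so that $\zeta=3z^2+a$. Put $\rho=\mu(y(\alpha))^{1/3}$, and let $\xi_1,\xi_2,\xi_3\in I\times\bar K$ be the zeros of $h$ over $y(\alpha)$. Since $h$ is good, one of the following holds at $y(\alpha)$:
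\smallskip

(A) $\Delta\gg\mu^2$;
\smallskip

(B) $\Delta\asymp\mu^2$, $a\lesssim\rho^2$ and $b\lesssim\rho^3$.
\smallskip

We record some consequences of (B). As $h(\alpha)\gg\rho^3$, we have $z(\alpha)\gg\rho$. So $z(\alpha)>0$, $\zeta(\alpha)>0$ and $z^3\asymp h$ at $\alpha$. In particular, $z$ and $z^2$ are not in $\ga$. The $z(\xi_j)$ are $\lesssim\rho$, and their differences are $\asymp\rho$ because $\Delta\asymp\rho^6$. Thus $\zeta(\xi_j)\asymp\rho^2$. Let $\phi=\phi_0+\phi_1z+\phi_2z^2\in V_2$ satisfy $\phi(\xi_j)\lesssim\rho^2$ for $j=1,2,3$. Lagrange interpolation gives $\phi_0\lesssim\rho^2$ and $\phi_1\lesssim\rho$ at $y(\alpha)$. Hence the relations
\begin{equation}\label{lagrange}
\phi_0\ll z^2,\qquad\phi_1\ll z
\end{equation}
hold at $\alpha$, and therefore on $\Omega_2$.
\smallskip

\emph{Construction of the sheet.} If $\zeta<0$ on $\Omega_2$, we are in case (A). Each end is the middle one of three distinct real roots, so $\Delta<0$ at $y_2$ and $y_3$. By Lemma \ref{half}, $\Delta<0$ on $[y_2,y_3]$, and the middle root defines $\Gamma$.

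Assume that $\zeta>0$ on $\Omega_2$. If $z\in\ga$, then $a\notin\ga$ and $a>0$ on $I$. So the following three possibilities cover all cases, and (B) falls under the first.

(i) \emph{Either $a>0$ on $I$ or $z>0$ on $\Omega_2$.} Then $\zeta>0$ for $z\ge\sigma(y)$, and the unique root in that range defines $\Gamma$.

(ii) \emph{$z<0$ on $\Omega_2$ and $a<0$ on $I$.} Then $\sigma<z_c:=-\sqrt{-a/3}$, and $h(y,z_c)>0$ at $y_2$ and $y_3$. Since $\Delta=27h(y,z_c)h(y,-z_c)$, Lemma \ref{half} and (A) show that $h(y,z_c)>0$ on $[y_2,y_3]$. The unique root below $z_c$ defines $\Gamma$.

(iii) \emph{$z<0$ on $\Omega_2$ and $a\in\ga$.} Then $b\notin\ga$, since otherwise $h(\alpha)$ would have the sign of $z(\alpha)^3$. Hence $a^3\ll b^2$ and $\Delta>0$ on $I$. The unique real root defines $\Gamma$.
\smallskip

\emph{The sheet lies in $\Omega_2$.} Suppose not, and let $S=S_i$, $f$, $p$, $q$ be given by Lemma \ref{exit} for $B=V_2$, with $f\asymp|S|$ at $\xi_1,\xi_2,\xi_3$.

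If $\zeta\notin S$, then $\zeta\gg|S|$ at $p$ and $q$. So $J(h,f)\cdot(y(q)-y(p))\gg|S|^2$ at both points. This contradicts Proposition \ref{duality} with $B=B'=V_2$ and $N=N'=S$, in view of Lemma \ref{bezout}~(1).

Hence $\zeta\in S$. The resultant of $h$ and $f$ with respect to $z$ belongs to $R$ and vanishes at $y(p)$ and $y(q)$. By Lemma \ref{half},
$$
\rho^6\gtrsim\prod_jf(\xi_j)\asymp\prod_j|S|(\xi_j)\gtrsim\prod_j\zeta(\xi_j)=\Delta(y(\alpha)).
$$
Thus we are in case (B), and $|S|(\xi_j)\asymp\rho^2$ for each $j$. Every $\phi\in S$ then satisfies (\ref{lagrange}) on the graph of $\sigma$. By (i), $\Gamma$ lies on or above this graph, and $\sigma>0$. So (\ref{lagrange}) holds on $\Gamma$ as well.

It follows that, at $\alpha$ and at every point of $\Gamma$, the quotient $\phi/z^2$ is infinitely close to the real number $\phi_2(0)$, for each $\phi\in S$. For $\phi=\zeta$ this number is 3. Looking at $\alpha$, we see that it is positive for $\phi=u_i$ and zero for $\phi\in S_{i+1}$. Hence $(*_i)$ holds on all of $\Gamma$, contrary to the choice of $i$. $\Box$

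\begin{rek}\label{barrier}
\textnormal{This proposition is the only step which limits the degree. While $h_z\in S$, Proposition \ref{duality} with $N=N'=S$ gives nothing, and we rely on Lemma \ref{half}. That requires a discriminant of size at least $\mu^2$. The discriminant of $z^k+b$ is a constant multiple of $b^{k-1}$, so $b\gg\mu$ guarantees this only for $k\le3$.}
\end{rek}

\subsection{Connectedness of the cells.}\label{cells}

\begin{thm}\label{band}
Let $W$ be $V_0$, $V_1$, $V_2$, or $V_2+\R g$ with $g\in R[z]$ a monic cubic. Then every fibre of $\Omega(W)$ is non-empty and convex. Consequently, $\alpha$ and $\beta$ are joined by a continuous semi-algebraic path in $\Omega(W)$.
\end{thm}

\noi Proof: The last assertion follows from the first. Use Lemma \ref{compact}~(2), or a vertical segment if $y(\alpha)=y(\beta)$.

For $V_0$, the first assertion is Lemma \ref{thom}. Let $k=1,2,3$ in the three remaining cases, so that $V_{k-1}\subset W\subset V_k$, and assume the result for $\Omega_{k-1}$. We have $\Omega(W)\subset\Omega_{k-1}\cap\{z\ll1\}$. On a fibre of the latter set, each $h\in W\setminus\ga$ either has constant sign, by Lemma \ref{redundant}, or has $h_z\notin\ga$ and is strictly monotone. This proves convexity.

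Suppose that the fibre of $\Omega(W)$ over $y_1\in I$ is empty. Take $H$ as in Lemma \ref{compact}~(1) and adjoin $1+z$ and $1-z$ to it. Let $n_1,\dots,n_s$ be generators of $N=V_{k-1}\cap\ga$, including generators of $R\cap\ga$. Replace each $h\in H$ by the $2s$ elements
$$
h\pm n_j+\sum_lc_ln_l,\qquad1\le j\le s,
$$
each with its own real coefficients $c_l$, where $|c_l|<1/s$. They lie in $W\setminus\ga$ and are positive at $\alpha$. Their simultaneous positivity at a point implies $h>0$ there.

Choose the coefficients generically, for one element after another. In this way we arrange that all the elements of degree 3 are good cubics, and that, whenever $h$ precedes $f$, the conclusion of Lemma \ref{generic} holds for $h$, $f$ and $y_1$, with $\phi_j=n_j$. Finally, discard the elements to which Lemma \ref{redundant} applies. (For $k=1$, those coming from $1\pm z$ remain and force $|z|<1$.) Denote the resulting set by $H$ again. Its elements are strictly monotone on the fibres of $\Omega_{k-1}$, and they are not simultaneously positive at any point of the fibre over $y_1$.

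We make the following observation. Let $h\in H$, and let $U$ be either $\Omega_{k-1}$ or $U_f=\Omega_{k-1}\cap\{f>0\}$ with $f\in H$. Assume that all the fibres of $U$ are non-empty, and that $h\le0$ on the fibre over some $y'$. As this fibre is open, $h<0$ on it. Take a graph in $U$ through $\alpha$ and $\beta$, by Lemma \ref{compact}~(2). Apply Proposition \ref{arc} between the zeros of $h$ on this graph nearest to $y'$ on either side. We obtain \emph{a sheet $\Gamma\subset\Omega_{k-1}$ of $h$ whose ends lie in $U$ and whose point over $y'$ does not}.

For $U=\Omega_{k-1}$ this is absurd. Hence all the fibres of $U_h$ are non-empty, for each $h\in H$.

Next, let $h$ precede $f$, and suppose that $U_h$ and $U_f$ have no common point over $y_1$. Use the observation with $U=U_f$ and $y'=y_1$. Then $f$ is positive at the ends of $\Gamma$, and $f\le0$ at its point over $y_1$. By the conclusion of Lemma \ref{generic}, $f$ has zeros $p,q\in\Gamma$ with $y(p)<y_1<y(q)$, at both of which
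$$
J(h,f)\cdot(y(q)-y(p))\gtrsim h_z|N|\gg|N|^2.
$$
The points $p,q$ lie in $\Omega_{k-1}$, so they agree on $V_{k-1}$ modulo $N$. This contradicts Proposition \ref{duality} and Lemma \ref{bezout}~(1).

Thus the fibres over $y_1$ of the sets $U_h$, $h\in H$, form a finite family of convex subsets of $K$, any two of which meet. They therefore have a common point, contrary to the choice of $H$. $\Box$

\begin{cor}\label{path}
Let $g\in\NN\setminus\ga$ be regular in $z$ of order at most 3. Let $g_1,\dots,g_s\in\NN$ satisfy $g\lesssim g_i$ at $\alpha$. Then $\alpha$ and $\beta$ are joined by a continuous semi-algebraic path on which $y,z\ll1$ and no $g_i$ vanishes.
\end{cor}

\noi Proof: We may assume that $g$ is a Weierstrass polynomial. Put $W=V_2+\R g$. Weierstrass division gives $g_i=w_i+m_ig$ with $w_i\in W$ and $m_i(0)=0$. At $\alpha$ we have $g\lesssim w_i$. So $w_i\notin\ga$, and $g\lesssim w_i$ on $\Omega(W)$. Since $m_i\ll1$ on $\Omega(W)$, the element $g_i$ has no zero there. Now apply Theorem \ref{band}. $\Box$

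\subsection{Return to the real spectrum.}\label{conclusion}

From now on, $\alpha,\beta\in\sper A$. By Theorems \ref{madden} and \ref{lss}~(1), all the results of the Introduction reduce to pairs for which $\gm=\sqrt{\sep}$ is maximal. Since $A/\sep$ is ordered, $\gm$ is the ideal of a point $o\in X(\R)$, to which $\alpha$ and $\beta$ specialize. If $\sep=\gm$, there is nothing to prove: the $g_i$ do not vanish at $o$, and $f_\alpha(o)=f_\beta(o)$. Assume that $\sep\ne\gm$. Let $\NN$ be the ring of Nash germs at $o$, and put $\ga=\sep\NN$. Then $\NN/\ga=A/\sep$.
\medskip

\noi\textbf{Passage to half-branches.} Choose $u_0,\dots,u_{\ell-1}\in A$, positive at $\alpha$ and with strictly increasing values, which induce a basis of $A/\sep$. Let the $n_j$ be generators of $\sep$. For real $c$, the elements $u_i+cu_{i+1}$ and $u_{\ell-1}+cn_j$ lie outside $\sep$. Hence the ratios $u_{i+1}/u_i$ and $n_j/u_{\ell-1}$ are infinitesimal at $\beta$, as they are at $\alpha$.

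Let $T\subset X(\R)$ be a semi-algebraic set whose associated constructible set contains $\alpha$. Arbitrarily near $o$, there are points of $T$ at which the $u_i$ are positive and these ratios are arbitrarily small. The curve selection lemma, applied to the graph of the ratios, yields a half-branch $\alpha'\subset T$ at $o$ along which the $u_i$ are positive and the ratios tend to 0. In the same way we get a half-branch $\beta'$ in any set $T'$ containing $\beta$.

Expanding in the $u_i$, we see that $\alpha',\beta'$ and $\ga$ satisfy (\ref{H}). We also see that, for $g,g'\in A\setminus\sep$, the inequality $\nu_\alpha(g')\le\nu_\alpha(g)$ means that $g\lesssim g'$ along $\alpha'$. If $x,y,z$ are local coordinates at $o$ with $x\notin\ga$ and $x(\alpha)>0$, both half-branches can be parametrized by $x$, and we are in the setting of \S\ref{notation}. For a given $g\in\NN$ of order at most 3, we can choose such coordinates so that $g$ is regular in $z$ of that order.

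A semi-algebraic path over $K$, as in Theorem \ref{band} or Corollary \ref{path}, specializes for each small $x>0$ to a path near $o$ which joins $\alpha'(x)$ to $\beta'(x)$. Any finite number of germs without zeros on the former have no zeros on the latter.
\medskip

\noi\textbf{Proof of Theorem \ref{mainC}.} The connected components of $\{g_1\cdots g_s\ne0\}$ in $\sper A$ correspond to those in $X(\R)$ (\cite{BCR}, Proposition 7.5.1). Let $T,T'$ be the components containing $\alpha,\beta$. Corollary \ref{path} joins $\alpha'$ to $\beta'$ within $\{g_1\cdots g_s\ne0\}$, so $T=T'$. $\Box$
\medskip

Now let $f$ be piecewise polynomial, given by distinct polynomials $f_j$. Let $P_j$ be the closure of the interior of $\{f=f_j\}$. These sets cover $X(\R)$, and $P_j\cap P_l\subset\Sigma(f)$ for $j\ne l$. Two representatives of $f$ at $\alpha$ differ by an element which vanishes at $\alpha$, hence lies in $\sep$. We take $T$ and $T'$ among the $P_j$, and write $f_T,f_{T'}$ for the corresponding polynomials. Thus $f_\alpha-f_\beta\equiv f_T-f_{T'}$ modulo $\sep$.

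\begin{lem}\label{jump}
Assume that, near $o$, $\Sigma(f)$ lies in the union of the zero sets of $h_1,\dots,h_n$. Here the $h_i$ are irreducible in $\NN$ or, if $A=\R[x,y,z]$, irreducible in $A$. Let $E\subset\{1,\dots,n\}$. Assume that $\alpha'$ and $\beta'$ can be joined, in every neighbourhood of $o$, by a path avoiding the zeros of $h_i$ for $i\in E$. Then $f_T-f_{T'}\in(h_i\ |\ i\notin E)\NN$.
\end{lem}

\noi Proof: Work in a small semi-algebraic neighbourhood of $o$. Let $U$ be the component of $\{h_i\ne0,\ i\in E\}$ containing $\alpha'$ and $\beta'$. Let $C$ be the union of the sets $\{h_i=f_j-f_l=0\}$, over all the triples such that $h_i$ does not divide $f_j-f_l$. Then $\dim C\le1$, so $U\setminus C$ is connected, and it meets both $T$ and $T'$.

We can therefore pass from $T$ to $T'$ by a chain of pieces in which consecutive ones meet in $U\setminus C$. At a point of $P_j\cap P_l\cap(U\setminus C)$, with $j\ne l$, some $h_i$ vanishes, and so does $f_j-f_l$. Necessarily $i\notin E$, and $h_i$ divides $f_j-f_l$. $\Box$
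\medskip

\noi\textbf{Proof of Theorem \ref{mainA}.} Passing to irreducible factors, we may take the $h_i$ in Lemma \ref{jump} to have order at most 3. Let $E=\{i\ |\ h_i\notin\ga\}$. If $E\ne\emptyset$, let $g$ be one of the $h_i$, $i\in E$, of smallest order of magnitude along $\alpha'$. Corollary \ref{path} then supplies the required paths. If $E=\emptyset$, their existence is obvious. So $f_T-f_{T'}\in\ga\cap A=\sep$. $\Box$
\medskip

\noi\textbf{Proof of Corollary \ref{mainD}.} Let the $h_i$ be the irreducible factors in $\NN$ of the differences $f_j-f_l$, $j\ne l$.

(1) Take $n\in\sep\setminus\gm^4$. One of $u_{\ell-1}$ and $u_{\ell-1}+n$ lies outside $\gm^4$; call it $g$. It has the greatest value among the elements of $A\setminus\sep$, so Theorem \ref{mainC} gives Conjecture \ref{CC}. Along $\alpha'$, every element of $\NN\setminus\ga$ is $\gtrsim g$. Corollary \ref{path} and Lemma \ref{jump}, with $E=\{i\ |\ h_i\notin\ga\}$, give $f_\alpha-f_\beta\in\sep$.

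(2) Suppose that $g=f_\alpha-f_\beta$ lies in neither ideal. Let $E$ be the set of $i$ such that $g\lesssim h_i$ along $\alpha'$. By Corollary \ref{path} and Lemma \ref{jump}, $g\in\ga+(h_i\ |\ i\notin E)\NN$. Every element of this ideal is $\ll g$ along $\alpha'$, which is absurd. $\Box$
\medskip

\noi\textbf{Proof of Theorem \ref{mainB}.} Translate $o$ to the origin. If $x,y\in\sep$, apply Corollary \ref{mainD}~(1). Otherwise, after exchanging $x$ and $y$ and changing a sign if necessary, we have $x\notin\ga$ and $x(\alpha)>0$. Take for the $h_i$ the irreducible factors in $A$ of the given polynomials. They belong to $V_2$, so those outside $\ga$ do not vanish on $\Omega_2$. Theorem \ref{band} and Lemma \ref{jump} give $f_\alpha-f_\beta\in\sep$.

For the last assertion of the theorem, note that $\Sigma(f)$ lies in the union of the zero sets of the $f_j-f_l$, $j\ne l$. $\Box$

\end{document}
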